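\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The equidistribution of Rudin-Shapiro polynomials]{A short proof of the equidistribution of Rudin-Shapiro polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Rodgers's theorem that the normalized values of the Rudin-Shapiro polynomials equidistribute in the disc, as Saffari and Montgomery conjectured, and that the underlying lacunary matrix products equidistribute in $U(2)$ and $SU(2)$. The main step of the original proof is the solution of several families of linear systems, built from explicit matrix coefficients of $SU(2)$. We replace it by an inspection of one extreme term of a Laurent polynomial.
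\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Starting from $P_0=Q_0=1$, the recursion
\begin{equation}
\label{eq:RS}
P_{k+1}(z)=P_k(z)+z^{2^k}Q_k(z),\qquad Q_{k+1}(z)=P_k(z)-z^{2^k}Q_k(z)
\end{equation}
produces the Rudin-Shapiro polynomials, which go back to Golay \cite{Go}, Shapiro \cite{Sh} and Rudin \cite{Ru}. Their coefficients are $\pm1$, and on the unit circle $\T$ they satisfy $|P_k|^2+|Q_k|^2=2^{k+1}$. So if $\omega$ is a uniformly distributed random point of $\T$, as it will be throughout, then
$$
X_k:=\frac{P_k(\omega)}{\sqrt{2^{k+1}}}
$$
is a random point of the closed unit disc.

Saffari predicted the limiting distribution of $|X_k|$, and Doche and Habsieger \cite{DoHa} confirmed his prediction for the first $26$ even moments. Montgomery \cite{Mo} later predicted the limiting distribution of $X_k$ itself. Both conjectures were proved by Rodgers \cite{Ro}.

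\begin{thm}[Saffari's conjecture]
\label{thm:saffari}
Fix $n\geq0$ and $0\le\alpha<\beta\le1$. As $k\to\infty$,
$$
\E\,|X_k|^{2n}\to\frac1{n+1}\qquad\text{and}\qquad \mathbb{P}\big(\alpha\le|X_k|^2\le\beta\big)\to\beta-\alpha .
$$
\end{thm}

\begin{thm}[Montgomery's conjecture]
\label{thm:montgomery}
The variables $X_k$ converge in distribution to a uniform point of the unit disc. In particular $\mathbb{P}(X_k\in E)\to|E|/\pi$ whenever $E$ is a rectangle in the disc.
\end{thm}

The purpose of this note is to give a simpler proof. As in \cite{Ro}, both statements come from a theorem about matrices. For $z\in\T$ consider the unitary matrices
$$
G(z):=\frac1{\sqrt2}\begin{pmatrix}1&z\\1&-z\end{pmatrix},\qquad M_k(z):=G(z^{2^{k-1}})\cdots G(z^2)\,G(z).
$$

\begin{thm}[Equidistribution in $U(2)$]
\label{thm:U2}
The law of $M_k(\omega)$ converges weakly to Haar measure on $U(2)$.
\end{thm}

To deduce the two conjectures, note that by \eqref{eq:RS} the first coordinate of $M_k(\omega)u$ is $X_k$, where $u=(1,1)^T/\sqrt2$. By Theorem \ref{thm:U2}, $M_k(\omega)u$ converges in distribution to a uniform point of the unit sphere in $\mathbb{C}^2$. In the coordinates $(\sqrt t\,e^{i\theta},\sqrt{1-t}\,e^{i\phi})$, surface measure on this sphere is $\frac12\,dt\,d\theta\,d\phi$. Thus $t$ and $\theta$ are independent and uniform, which says that $\sqrt t\,e^{i\theta}$ is uniform in the disc. This is Theorem \ref{thm:montgomery}. Moreover the bounded variables $|X_k|^2$ converge in distribution to $t$, which is uniform on $[0,1]$, and this gives Theorem \ref{thm:saffari}.

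Rodgers arrives at Theorem \ref{thm:U2} by way of two results on the matrices
$$
g(z):=iz^{-1}G(z^2)\in SU(2),
$$
namely \cite[Theorem 1.3 and Lemma 1.4]{Ro}. For us these are consequences of it, and we state them together.

\begin{thm}[Equidistribution in $SU(2)$, with independence]
\label{thm:SU2}
Put $\zeta_k:=\omega^{2^k-1}$ and $\gamma_k:=g(\omega^{2^{k-1}})\cdots g(\omega)$. The law of $(\zeta_k,\gamma_k)$ converges weakly to Haar measure on $\T\times SU(2)$.
\end{thm}

We keep the framework of \cite{Ro}. The use of irreducible representations, the operator $S$ of Section \ref{sec:2}, and the reduction to a functional equation in Lemma \ref{lem:eigen} are all taken from there, and we reprove what we need. (In ergodic theory $S$ is known as a twisted transfer operator, a standard tool for compact group extensions; see \cite{Do}.) The difficulty is to show that the functional equation has no solution. In \cite{Ro} this is done by writing down the representations of $SU(2)$ and eliminating an array of unknowns by induction on its columns and skew-diagonals. The elimination is then repeated for $U(2)$, with cases according to the parity and size of the central character.

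Our contribution is the proof of Proposition \ref{prop:main}, which replaces all of this. It treats all irreducible representations of $U(2)$ at once, and needs neither formulas for them nor their classification. The idea is that a symmetry forces the exponents of a solution to spread away from a certain centre, which a finite set of exponents can do only if it consists of the centre alone. The symmetry step is a coordinate-free counterpart of \cite[Proposition 2.3(c)]{Ro}.

We know of no complete proof earlier than this one besides that of Rodgers. Ekhad and Zeilberger \cite{EkZe} outlined another route to Theorem \ref{thm:saffari}, which depends on an unproved hypothesis about error terms. Balister \cite[Section 5]{Ba} extracted a refinement from Rodgers's argument, and we recover it in Section \ref{sec:4}. Functional equations of the type we meet are called Mahler systems. The one attached to the Rudin-Shapiro sequence has been studied by difference Galois theory \cite{DrHaRo}, of which we make no use.

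\section{Equidistribution in $U(2)$: a proof of Theorem \ref{thm:U2}}
\label{sec:2}

By the Peter-Weyl theorem, the constants and the matrix coefficients of the nontrivial irreducible representations span a dense subspace of the continuous functions on $U(2)$, and these coefficients have Haar integral $0$. It is therefore enough to prove that
\begin{equation}
\label{eq:weyl}
\E\,\pi(M_k(\omega))\to0
\end{equation}
for each nontrivial irreducible unitary representation $\pi$ of $U(2)$, acting on a finite-dimensional space $V$. If $\dim V=1$, then $\pi=\det^m$ for an integer $m\neq0$. Since $\det M_k(\omega)=(-1)^k\omega^{2^k-1}$, the expectation is then $0$ for all $k\ge1$. From now on let $\dim V>1$.

We have $G(z)=H\Delta(z)$, where
$$
H:=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\Delta(z):=\begin{pmatrix}1&0\\0&z\end{pmatrix},
$$
and $H^2=I$. The matrices $\Delta(z)$ form a circle group, so $V$ is an orthogonal sum of finitely many spaces $V_m$, $m\in\Z$, with $\pi(\Delta(z))$ acting on $V_m$ as multiplication by $z^m$. Write $p_m$ for the orthogonal projection onto $V_m$, and fix $r$ such that $V_m=0$ for $|m|>r$.

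Let $\mathcal P_r$ be the finite-dimensional space of Laurent polynomials $A(z)=\sum_{|j|\le r}a_jz^j$ with coefficients $a_j\in V$. For $A\in\mathcal P_r$ define
$$
SA(z):=\frac12\sum_{w^2=z}\pi(G(w))A(w).
$$
In terms of coefficients,
\begin{equation}
\label{eq:coeff}
\text{if}\quad \pi(G(z))A(z)=\sum_{|j|\le 2r}b_jz^j,\quad\text{then}\quad SA(z)=\sum_{|j|\le r}b_{2j}z^j,
\end{equation}
so $S$ maps $\mathcal P_r$ to itself. Because $M_{k+1}(w)=M_k(w^2)G(w)$, induction gives
\begin{equation}
\label{eq:iterate}
S^kA(z)=\frac1{2^k}\sum_{w^{2^k}=z}\pi(M_k(w))A(w).
\end{equation}
A randomly chosen $2^k$-th root of $\omega$ is again uniform on $\T$, and so
\begin{equation}
\label{eq:expect}
\E\,\pi(M_k(\omega))A(\omega)=\E\,S^kA(\omega).
\end{equation}
We will show that every eigenvalue of $S$ has modulus less than $1$. Then $S^k\to0$ on $\mathcal P_r$, and \eqref{eq:weyl} follows by taking $A$ constant in \eqref{eq:expect}.

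\begin{lem}
\label{lem:eigen}
If $A\in\mathcal P_r$ satisfies $SA=cA$ with $|c|\ge1$, then
\begin{equation}
\label{eq:functional}
\pi(G(z))A(z)=cA(z^2)\qquad(z\in\T).
\end{equation}
\end{lem}

\begin{proof}
In the notation of \eqref{eq:coeff}, Parseval's identity and the unitarity of $\pi(G(z))$ give
$$
\sum_j\|b_j\|^2=\E\,\|A(\omega)\|^2\le\E\,\|SA(\omega)\|^2=\sum_j\|b_{2j}\|^2 .
$$
Hence $b_j=0$ for odd $j$, and $\pi(G(z))A(z)=(SA)(z^2)=cA(z^2)$.
\end{proof}

It remains to rule out \eqref{eq:functional}.

\begin{prop}
\label{prop:main}
For $c\neq0$, no nonzero $V$-valued Laurent polynomial $A$ satisfies \eqref{eq:functional}.
\end{prop}

\begin{proof}
By Schur's lemma there is an integer $n$ such that $\pi(zI)$ is multiplication by $z^n$ for all $z\in\T$. The matrix $W:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ satisfies
$$
WH=H\Delta(-1)\qquad\text{and}\qquad \Delta(z)W=zW\Delta(z)^{-1}.
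$$
The second identity shows that $\pi(W)$ interchanges $V_m$ and $V_{n-m}$.

Suppose that $A(z)=\sum_l a_lz^l$ is a nonzero solution, and write \eqref{eq:functional} as
\begin{equation}
\label{eq:split}
\pi(\Delta(z))A(z)=c\,\pi(H)A(z^2).
\end{equation}
In the finite set $J:=\{l:a_l\ne0\}$ choose an element $j$ as far as possible from $n/2$, and put $b:=\pi(H)a_j\neq0$.

The right side of \eqref{eq:split} is even in $z$. Hence so is the left, which means that $\pi(\Delta(-1))A(-z)=A(z)$. In particular $\pi(\Delta(-1))a_j=\pm a_j$, and so
$$
\pi(W)b=\pi(H)\pi(\Delta(-1))a_j=\pm b .
$$
Thus if we pick $m$ with $p_mb\ne0$, then $p_{n-m}b\ne0$ as well. Applying $p_m$ and $p_{n-m}$ to \eqref{eq:split} and comparing coefficients of $z^{2j}$, we find
$$
p_m\,a_{2j-m}=c\,p_mb\neq0,\qquad p_{n-m}\,a_{2j-n+m}=c\,p_{n-m}b\neq0 .
$$
So $2j-m$ and $2j-n+m$ belong to $J$, and both lie within distance $|j-n/2|$ of $n/2$. The same is then true of their midpoint $2j-n/2$. But the distance from this midpoint to $n/2$ is $2|j-n/2|$. Therefore $j=n/2$, and by the choice of $j$ we have $J=\{j\}$.

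Now \eqref{eq:functional} reads $\pi(G(z))a_j=cz^ja_j$. The line $\mathbb{C}a_j$ is thus preserved by every $G(z)$, and hence by $H=G(1)$ and by $\Delta(z)=HG(z)$. Every element of $U(2)$ is a scalar multiple of a product $\Delta(z_1)\,H\Delta(z_2)H\,\Delta(z_3)$.\footnote{This is the Euler angle decomposition. The upper left entry of $H\Delta(z_2)H$ is $(1+z_2)/2$, whose modulus takes every value in $[0,1]$, and this modulus determines a $2\times2$ unitary matrix up to diagonal unitary factors on the left and right.} So the line is preserved by all of $U(2)$, which is impossible because $\pi$ is irreducible and $\dim V>1$.
\end{proof}

By the lemma and the proposition, $S$ has no eigenvalue of modulus at least $1$. This proves Theorem \ref{thm:U2}, and with it Theorems \ref{thm:saffari} and \ref{thm:montgomery}.

\section{Lifting to $\T\times SU(2)$: a proof of Theorem \ref{thm:SU2}}
\label{sec:3}

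The map $(\zeta,\gamma)\mapsto\zeta\gamma$ is a continuous homomorphism of $\T\times SU(2)$ onto $U(2)$, with kernel $\{(1,I),(-1,-I)\}$. It carries Haar measure to Haar measure. Given a continuous function $f$ on $\T\times SU(2)$, we may therefore define a continuous function $F$ on $U(2)$, with the same Haar integral as $f$, by
$$
F(\zeta\gamma):=\tfrac12\big(f(\zeta,\gamma)+f(-\zeta,-\gamma)\big).
$$
For $k\ge1$ the substitution $\omega\mapsto-\omega$ changes the signs of both $\zeta_k$ and $\gamma_k$, and the definition of $g$ gives $\zeta_k\gamma_k=i^kM_k(\omega^2)$. Since $-\omega$ and $\omega^2$ are uniform on $\T$,
$$
\E\,f(\zeta_k,\gamma_k)=\E\,F(\zeta_k\gamma_k)=\E\,F\big(i^kM_k(\omega)\big).
$$
The four functions $h\mapsto F(i^sh)$, $s=0,1,2,3$, all have the same Haar integral as $f$. By Theorem \ref{thm:U2} the right side converges to this integral, as required.

\section{A remark on other choices of the random point}
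\label{sec:4}

The proof yields somewhat more than we have stated. Since $r$ may be taken as large as we like, \eqref{eq:expect} with $A(z)=z^jv$, $v\in V$, shows that
$$
\E\,\omega^j\pi(M_k(\omega))\to0\qquad\text{for every }j\in\Z
$$
when $\dim V>1$. For $\pi=\det^m$ with $m\ne0$, this expectation vanishes for large $k$. Trigonometric polynomials are dense in $L^1(\T)$, so Theorems \ref{thm:saffari}--\ref{thm:U2} remain true when $\omega$ is given any absolutely continuous distribution. For instance, $\omega$ may be uniform on a fixed arc.

Similarly, the averages \eqref{eq:iterate} with $A$ constant tend to $0$ uniformly in $z$ when $\dim V>1$, while for $\pi=\det^m$ they vanish once $2^k\nmid m$. Hence $M_k(w)$ equidistributes in $U(2)$ when $w$ is chosen uniformly among the $2^k$-th roots of any prescribed point of $\T$. This last fact was observed by Balister \cite[Section 5]{Ba}.

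\end{document}
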